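\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\OO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\emph{#1}\par\vspace{1mm}}
\newcommand{\pf}[1][proof]{\par\vspace{2mm}\noindent{\sl #1:} }
\newcommand{\fin}{\hfill$\square$\par}

\title{Free Lie algebras in aspherical completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a connected space of finite LS category whose Sullivan completion $X_\Q$ is aspherical. We prove that the Lie algebra of $\pi_1(X_\Q)$ is either finite dimensional or contains a free Lie algebra on two generators. This is the Avramov--F\'elix conjecture for aspherical completions. It follows from the same alternative for all pro-nilpotent Lie algebras of finite cohomological dimension over $\Q$. We deduce the conjecture for every CW complex of dimension at most three, and for closed oriented $4$-manifolds with positive first Betti number. By contrast, the exponential growth familiar from the simply connected theory can fail: we construct an infinite dimensional pro-nilpotent Lie algebra of cohomological dimension two, with two generators, whose lower central quotients grow at most quadratically.
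\end{abstract}

\vspace{5mm}\noindent {\bf 2020 MSC:} 55P62, 17B56, 17B01

\vspace{1cm}
Halperin and Lemaire \cite{HL} showed that an inert cell attachment to a simply connected space kills a free Lie algebra. F\'elix and Halperin \cite{FH} carried this over to arbitrary connected spaces by means of the Sullivan completion $X\to X_\Q$. Behind these results lies a question that involves no cell attachment. If $X$ is a simply connected finite complex then $\pi_*(X)\otimes\Q$ is either finite dimensional or of exponential growth \cite{FHT82}. The Avramov--F\'elix conjecture (\cite{Av}, \cite[\S 39]{RHTI}) predicts that in the second case the homotopy Lie algebra $L_X$ contains a free Lie algebra on two generators. Sullivan completions give this question a meaning for every connected space. The aim of this paper is to answer it for the aspherical completions studied in \cite{FH}, and to draw the consequences in low dimensions.

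\head{Convention.} Vector spaces, Lie algebras and cohomology are rational, and $(-)^\vee$ is the linear dual. The homotopy Lie algebra $L_X$ is that of the minimal Sullivan model of $X$, so that $(L_X)_n\cong\pi_{n+1}(X_\Q)$. No finite type hypothesis is made.

\head{Definition.} A \emph{pro-nilpotent Lie algebra} $\g$ is an inverse limit of finite dimensional nilpotent Lie algebras, with the inverse limit topology, and $H(\g)$ is its continuous cohomology. A pair $(x,y)\in\g\times\g$ is \emph{free} if $w(x,y)\neq0$ for every non-zero Lie polynomial $w$ in two variables.

\vspace{3mm}
The basic example is $(L_X)_0$, the Lie algebra of the group $\pi_1(X_\Q)$. When $X_\Q$ is aspherical this is the whole of $L_X$.

\begin{Theorem}
Let $X$ be a connected space with $\cat X<\infty$. Suppose that $X_\Q$ is aspherical or, more generally, that $\oplus_{n\geq2}\,\pi_n(X_\Q)$ is finite dimensional. Then either $(L_X)_0$ is finite dimensional, or the free pairs are dense in $(L_X)_0\times(L_X)_0$.
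\end{Theorem}

Theorem 1 rests on an alternative of Tits type.

\begin{Theorem}
Let $\g$ be a pro-nilpotent Lie algebra with $H^k(\g)=0$ for some $k\geq1$, and let $\h$ be a closed sub Lie algebra. Then either $\dim\h<k$, or the free pairs are dense in $\h\times\h$.
\end{Theorem}

The earlier results closest to this are of two kinds. F\'elix and Halperin proved that under a hypothesis of finite depth the solvable ideals of a homotopy Lie algebra have a finite dimensional sum (see \cite[\S 2]{FH} and the references there). Wilson and Zelmanov \cite{WZ}, and then Zelmanov \cite{Ze}, found free subgroups in pro-$p$ groups that satisfy the Golod--Shafarevich condition. Theorem 2 requires no condition on a presentation, and not even finite generation.

In low dimensions the hypothesis on the higher homotopy groups can be removed.

\begin{Theorem}
Let $X$ be a connected CW complex of dimension at most $3$, or a closed connected oriented $4$-manifold with $H^1(X)\neq0$. Then either $L_X$ is finite dimensional, or it contains a free graded Lie algebra on two homogeneous generators.
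\end{Theorem}

An infinite dimensional, positively graded Lie algebra of finite type and finite global dimension grows exponentially \cite{FHT07}. One might therefore hope to prove Theorem 2 by studying the quotients $\g^n/\g^{n+1}$ of the closed lower central series. This cannot be done:

\begin{Theorem}
There is an infinite dimensional pro-nilpotent Lie algebra $\g$ with $\dim H^1(\g)=2$ and $H^{\geq3}(\g)=0$, such that $\oplus_n\,\g^n/\g^{n+1}$ is solvable and
$$\dim\g^n/\g^{n+1}\leq n^2,\qquad n\geq2.$$
\end{Theorem}

In place of growth we count multilinear identities. Their exponential generating function $C(z)$ turns out to satisfy
$$\exp C(z)\leq C'(z)^m,$$
where $m$ is a cohomological dimension. This forces $C$ to have a singularity, whereas by a theorem of Razmyslov \cite{Ra} a single identity would make it an entire function. The use of such generating functions is due to Razmyslov, and was developed by Petrogradsky \cite{Pe}. The passage from the absence of identities to free pairs is a Baire category argument, as in \cite{WZ}. The idea of using the top degree cohomology of a kernel, as a module over the quotient, is related to Fisher's work on discrete groups \cite{Fi}. The proof of Theorem 4 uses Anick's non-overlapping words \cite{An}.

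\head{Remark.} The conjecture for simply connected finite complexes is not settled here. Nor do we claim that a free pair generates a \emph{closed} sub Lie algebra that is free in the pro-nilpotent sense. The Lie algebra of Theorem 4 has infinitely many relations, and we do not know if such an example can come from a finite complex.

\section{Sullivan algebras and pro-nilpotent Lie algebras}

General references for this section are \cite{RHTI} and \cite{RHTII}. In a minimal Sullivan algebra $(\land V,d)$ we have $V=V^{\geq1}$ and $dV\subset\land^{\geq2}V$, and each finite subset of $V$ lies in a subspace with a basis $v_1,\dots,v_r$ such that $dv_i\in\land(v_1,\dots,v_{i-1})$. The homotopy Lie algebra $L_V$ is given by $(L_V)_n=(V^{n+1})^\vee$, with bracket dual to the quadratic part of $d$.

The subalgebra $\land V^1$ is preserved by $d$. Put $\g=(V^1)^\vee$. If $S\subset V^1$ is finite dimensional and $dS\subset\land^2S$, then the annihilator of $S$ is an ideal $I\subset\g$ with finite dimensional nilpotent quotient. These are the open ideals of a pro-nilpotent topology on $\g$, and
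$$\land V^1=C^*(\g),\qquad\land S=C^*(\g/I),\qquad\land(V^1/S)=C^*(I)$$
are the complexes of continuous Chevalley--Eilenberg cochains. Every pro-nilpotent Lie algebra arises in this way. Its closed sub Lie algebras are again pro-nilpotent, and $H^1(\g)\neq0$ whenever $\g\neq0$.

The space $\g$ is linearly compact. We use two standard properties of such spaces: a decreasing sequence of cosets of open subspaces has non-empty intersection, and passage to continuous duals is exact.

A $\g$-module $M$ is \emph{locally nilpotent} if it is a union of finite dimensional submodules, on each of which $\g$ acts nilpotently and some open ideal acts trivially. The complex $C^*(\g;M)=C^*(\g)\otimes M$ is exact in $M$ and commutes with increasing unions. Hence
\begin{equation}\label{coeff}
H^k(\g)=0\quad\Longrightarrow\quad H^k(\g;M)=0\ \mbox{ for all locally nilpotent }M.
\end{equation}

\begin{Lemma}\label{divide}
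Let $\land V$ be a minimal Sullivan algebra and let $k\geq1$.
\begin{enumerate}
\item[(i)] Suppose $v\in V^1$ is a non-zero cocycle and $H^k(\land V)\to H^k(\land V/(v))$ is zero. Then $H^k(\land V/(v))=0$.
\item[(ii)] If $H^k(\land V)=0$ then $H^k(\land V/(V^1))=0$.
\item[(iii)] If $\g$ is pro-nilpotent and $H^k(\g)=0$, then $H^k(\h)=0$ for each closed sub Lie algebra $\h$.
\end{enumerate}
\end{Lemma}

\pf (i) Write $\land V=\land v\otimes\land V'$ and $d=d'+v\theta$ on $\land V'$. Then $\theta$ is a derivation of degree zero of $(\land V',d')=\land V/(v)$. By the Sullivan condition it is triangular on generators, and hence locally nilpotent. The Wang sequence
$$H^k(\land V)\longrightarrow H^k(\land V')\stackrel{\theta}{\longrightarrow}H^k(\land V')$$
is exact, so that $\theta$ is injective in $H^k(\land V')$. An injective, locally nilpotent operator can only act on the zero space.

(ii) The quotient is the direct limit of the algebras $\land V/(S)$, with $S\subset V^1$ as above. Each of these is reached by finitely many divisions as in (i).

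(iii) If $\h$ is open then it contains an open ideal. The corresponding quotient of $\g$ is nilpotent, and so $\h$ is reached from $\g$ by a finite chain, each term of which is an open ideal of codimension one in its predecessor. Thus (i) applies. In general $C^*(\h)=\varinjlim_I C^*(\h+I)$, the limit being over the open ideals.\fin

\section{Cohomology in the top degree}

Let $N$ be a finite dimensional nilpotent Lie algebra. Denote by $\OO_N$ the space of linear forms on $UN$ that vanish on some power of the augmentation ideal. It carries commuting left and right actions of $UN$,
$$(a\cdot f)(u)=f(ua),\qquad(f\cdot a)(u)=f(au),$$
and the left action makes it a locally nilpotent $N$-module. We need two properties.
\begin{enumerate}
\item[(a)] \emph{Evaluation at $1$ gives a quasi-isomorphism $C^*(N;\OO_N)\to\Q$.} Indeed, $\OO_N$ is the algebra of polynomial functions on the group $\exp N$, and the complex is the algebraic de Rham complex of this affine space.
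\item[(b)] \emph{If $0\neq a\in UN$ then $f\mapsto f\cdot a$ is surjective.} Indeed, $\OO_N$ is the continuous dual of the completion $\widehat{UN}$. This completion contains $UN$, and it is a domain because its associated graded algebra is $U(\operatorname{gr}N)$. Our map is the transpose of the injection $u\mapsto au$.
\end{enumerate}

Now let $I$ be an open ideal in a pro-nilpotent Lie algebra $\g$, and put $N=\g/I$. The adjoint representation makes $I^{\otimes q}$ a left $U\g$-module. By transposition $C^*(I)$ is a complex of right $U\g$-modules:
$$(c\cdot x)(y_1,\dots,y_q)=\sum_ic(y_1,\dots,[x,y_i],\dots,y_q),\qquad x\in\g.$$
The complex $C^*(\g;\OO_N)$ is also a complex of right $U\g$-modules, through the right action on the coefficients. The next statement is a form of Shapiro's lemma.

\begin{Lemma}\label{shapiro}
Restriction to $I$, followed by evaluation at $1$, induces an isomorphism of right $U\g$-modules,
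$$\rho:H(\g;\OO_N)\stackrel{\cong}{\longrightarrow}H(I).$$
\end{Lemma}

\pf Since $C^*(\g)$ is a Sullivan extension of $C^*(N)$, the functor $C^*(\g)\otimes_{C^*(N)}-$ preserves quasi-isomorphisms. Applied to (a) it yields the cochain map $\rho$, which is therefore a quasi-isomorphism.

For $x\in\g$ the Lie derivative in $C^*(\g;\OO_N)$ is
$$(\theta_xc)(y_1,\dots,y_q)=x\cdot c(y_1,\dots,y_q)-\sum_ic(y_1,\dots,[x,y_i],\dots,y_q).$$
Because $(x\cdot f)(1)=f(x)=(f\cdot x)(1)$, we have $\rho(\theta_xc)=\rho(c\cdot x)-\rho(c)\cdot x$. By Cartan's formula $\theta_x$ is zero in cohomology, and the Lemma follows.\fin

\begin{Proposition}\label{faithful}
Suppose $H^{m+1}(\g)=0$, and let $I$ be an open ideal with $H^m(I)\neq0$. If $u\in U\g$ acts as zero in the $m$-th tensor power $\g^{\otimes m}$ of the adjoint representation, then the image of $u$ in $U(\g/I)$ is zero.
\end{Proposition}

\pf Suppose that the image is not zero. By (b), the right action of $u$ defines an exact sequence of locally nilpotent left $\g$-modules,
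$$0\to M\to\OO_N\stackrel{\cdot u}{\longrightarrow}\OO_N\to0.$$
By (\ref{coeff}), $H^{m+1}(\g;M)=0$. Thus $u$ acts surjectively in $H^m(\g;\OO_N)$, and so, by Lemma \ref{shapiro}, in $H^m(I)$. On the other hand $u$ annihilates $I^{\otimes m}\subset\g^{\otimes m}$, and therefore also $C^m(I)$. This gives $H^m(I)=0$, a contradiction.\fin

\section{Multilinear identities}

For a finite set $S$ let $P(S)$ be the space of multilinear associative polynomials in variables $x_i$, $i\in S$, with $P(\emptyset)=\Q$. Let $\Lie(S)\subset P(S)$ be the subspace of Lie polynomials. When $S=\{1,\dots,n\}$ we write $P_n$ and $\Lie_n$. Recall that
\begin{equation}\label{PLie}
f\longmapsto f(\ad x_1,\dots,\ad x_n)\,x_{n+1}
\end{equation}
is an isomorphism $P_n\to\Lie_{n+1}$.

An \emph{identity} of a Lie algebra $\h$ is a Lie polynomial that vanishes for all substitutions from $\h$. By linearization, a Lie algebra with a non-zero identity has a non-zero multilinear one. Let $K_\h(S)\subset P(S)$ consist of the polynomials $f$ such that $f((\ad a_i)_{i\in S})=0$ for all $a_i\in\h$. Put
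$$b_n(\h)=\dim P(S)/K_\h(S),\qquad|S|=n.$$
By (\ref{PLie}), $b_n(\h)$ is the codimension in $\Lie_{n+1}$ of the space of identities of $\h$.

Inequalities between power series are understood coefficient by coefficient. The following result is Razmyslov's \cite{Ra}. Its proof is short, and we include it.

\begin{Proposition}\label{entire}
If $\h$ has a non-zero identity, then $\sum_nb_n(\h)z^n/n!$ is an entire function.
\end{Proposition}

\pf For some $d\geq1$ there is a non-zero $f\in P_d$ that lies in $K_\h$. After renaming the variables we may suppose that $x_1\cdots x_d$ has coefficient $1$ in $f$.

Consider words without repeated letters, the letters being ordered by their indices. Call such a word \emph{$d$-reducible} if it has the form $u\,w_1\cdots w_d\,u'$, where each $w_i$ is non-empty and begins with its largest letter $t_i$, and $t_1>\dots>t_d$. In this case let $\ell_i$ be the left-normed bracket of the letters of $w_i$. Then $\ell_i$ is $w_i$ plus a combination of words that begin with letters smaller than $t_i$. Hence
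$$u\,f(\ell_1,\dots,\ell_d)\,u'=u\,w_1\cdots w_d\,u'+\mbox{lexicographically smaller words}.$$
The left hand side lies in $K_\h$. It follows that $b_n(\h)\leq r_d(n)$, where $r_d(n)$ is the number of words in $P_n$ that are not $d$-reducible.

Put $R_d(z)=\sum_nr_d(n)z^n/n!$, so that $R_1=1$. Cut a word in front of each letter that is larger than all the letters before it. The pieces have the form $tc$, with $t$ larger than every letter of $c$, and the word can be recovered from the set of its pieces. If $c=u\,w_1\cdots w_d\,u'$ is $d$-reducible, then $(tu)\,w_1\cdots w_d$ exhibits the original word as $(d+1)$-reducible. In a word that is not $(d+1)$-reducible there are therefore at most $r_d(s-1)$ possibilities for a piece on $s$ given letters. The exponential formula gives
$$R_{d+1}(z)\leq\exp\int_0^zR_d(t)\,dt,$$
and by induction each $R_d$ is entire.\fin

\vspace{3mm}
For the rest of this section $\g$ is pro-nilpotent.

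\head{Definition.} An \emph{eventual identity} of $\g$ is an identity of some open sub Lie algebra.

\vspace{3mm}
The eventual identities in $\Lie(B)$ form a subspace, and we fix a complement $E(B)$ for each non-empty finite set $B$. Put
$$c_n=\dim E(B),\quad|B|=n,\qquad\mbox{and}\qquad C(z)=\sum_{n\geq1}c_n\frac{z^n}{n!}.$$
Let $\pi$ run through the partitions of $\{1,\dots,n\}$ into non-empty blocks, and fix an ordering of the blocks of each. Multiplication defines a linear map
$$\mu:\ E_n:=\bigoplus_\pi\bigotimes_{B\in\pi}E(B)\longrightarrow P_n,$$
and by the exponential formula
\begin{equation}\label{exp}
\sum_{n\geq0}\dim E_n\,\frac{z^n}{n!}=\exp C(z).
\end{equation}

\begin{Proposition}\label{independent}
Let $\h$ be an open sub Lie algebra of $\g$, and let $0\neq f\in E_n$, $n\geq1$. Then there are $a_1,\dots,a_n\in\h$ and an open ideal $I\subset\h$ such that $\mu(f)(a_1,\dots,a_n)$ is non-zero in $U(\h/I)$.
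\end{Proposition}

\pf Write $f=\sum f_\pi$, and let $k$ be the largest number of blocks of a partition with $f_\pi\neq0$. Call $\pi$ \emph{admissible} if it has $k$ blocks and $f_\pi\neq0$. Among all blocks of admissible partitions choose one, $B_k$, of maximal size. If $B_k,\dots,B_{j+1}$ have been chosen, consider the admissible partitions that contain all of them, and let $B_j$ have maximal size among the other blocks of these partitions. This ends with an admissible partition $\pi_0=\{B_1,\dots,B_k\}$.

Next we choose open ideals $\h=I_1\supset I_2\supset\dots\supset I_{k+1}$ of $\h$, elements $a_i\in I_j$ for $i\in B_j$, and continuous linear forms $\varphi_j$ on $\h$ that vanish on $I_{j+1}$. They determine linear forms
$$\lambda_j:E(B_j)\to\Q,\qquad\lambda_j(g)=\varphi_j\big(g((a_i)_{i\in B_j})\big),$$
and we require that
\begin{equation}\label{nonzero}
(\lambda_1\otimes\dots\otimes\lambda_k)(f_{\pi_0})\neq0.
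\end{equation}
Suppose $I_j$ and $\lambda_1,\dots,\lambda_{j-1}$ have been chosen, and that the contraction of $f_{\pi_0}$ with these forms is non-zero. No non-zero element of $E(B_j)$ is an identity of $I_j$. Thus the forms $\lambda_j$ that arise from the various choices of $a_i\in I_j$ and of a continuous form $\varphi_j$ span $E(B_j)^\vee$, and one of them keeps the contraction non-zero. We then take $I_{j+1}$ inside $I_j\cap\ker\varphi_j$. This achieves (\ref{nonzero}).

Put $I=I_{k+1}$. The element $\mu(f)(a_1,\dots,a_n)$ lies in the $k$-th term of the Poincar\'e--Birkhoff--Witt filtration of $U(\h/I)$. Its symbol in $\operatorname{Sym}^k(\h/I)$ is a sum over the admissible partitions. Evaluate on this symbol the linear form
$$v_1\cdots v_k\longmapsto\sum_\sigma\varphi_1(v_{\sigma(1)})\cdots\varphi_k(v_{\sigma(k)}),$$
the sum being over all permutations. The result is a sum of terms
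$$\prod_j\varphi_j\big(g_j((a_i)_{i\in D_j})\big),\qquad g_j\in E(D_j),$$
in which $(D_1,\dots,D_k)$ is an ordering of an admissible partition.

If $D_j$ meets some $B_l$ with $l>j$, then $g_j((a_i)_{i\in D_j})\in I_l\subset I_{j+1}$ and the term is zero. In a non-zero term, therefore, $D_j\subset B_1\cup\dots\cup B_j$ for each $j$. Then $B_k\subset D_k$, and so $B_k=D_k$ by maximality. Next $B_{k-1}\subset D_{k-1}$, and again these are equal. Continuing, we find $D_j=B_j$ for all $j$. The value of the linear form is thus the number (\ref{nonzero}), and the symbol is not zero.\fin

\section{Free pairs and Theorem 2}

The main step toward Theorem 2 is

\head{Theorem 2$'$.} {\sl Let $\g$ be an infinite dimensional pro-nilpotent Lie algebra with $H^k(\g)=0$ for some $k\geq1$. Then $\g$ has no non-zero identity.}

\pf We proceed in three steps.

\step{Step One: We may suppose that, for some $m\geq1$, every open sub Lie algebra $\h$ satisfies $H^m(\h)\neq0$ and $H^{m+1}(\h)=0$.}

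Let $m+1$ be the least positive degree in which the cohomology of some open sub Lie algebra vanishes. Open sub Lie algebras are non-zero, and so $m\geq1$. Replace $\g$ by an open sub Lie algebra with $H^{m+1}=0$. It is infinite dimensional and inherits every identity of $\g$. The assertion now follows from Lemma \ref{divide}(iii) and the minimality of $m$.

\step{Step Two: The series $C(z)$ of \S 3 satisfies}
\begin{equation}\label{main}
\exp C(z)\leq C'(z)^m.
\end{equation}

The constant terms agree, because $c_1=1$. Fix $n\geq1$. The multilinear eventual identities of degree at most $n+1$ span a finite dimensional space, so they all hold in a single open sub Lie algebra $\h$. Thus
$$b_j(\h)=c_{j+1},\qquad0\leq j\leq n.$$
Consider the linear map
$$\Delta:P_n\longrightarrow\bigoplus_{S_1\sqcup\dots\sqcup S_m=\{1,\dots,n\}}\ \bigotimes_{i=1}^mP(S_i)/K_\h(S_i),$$
where the $S_i$ may be empty. By definition, the component of $\Delta(w)$ for a word $w$ is $w_1\otimes\dots\otimes w_m$, with $w_i$ the subword formed by the letters indexed by $S_i$. The dimension of the target is the coefficient of $z^n/n!$ in $C'(z)^m$. In view of (\ref{exp}) it is enough to show that $\Delta\circ\mu$ is injective.

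Suppose $\Delta\mu(f)=0$. By the Leibniz rule, $\mu(f)(a_1,\dots,a_n)\in U\h$ then acts as zero in $\h^{\otimes m}$, for all $a_i\in\h$. By Step One, Proposition \ref{faithful} applies to $\h$ and to each of its open ideals $I$. Hence $\mu(f)(a_1,\dots,a_n)=0$ in every $U(\h/I)$, and Proposition \ref{independent} gives $f=0$.

\step{Step Three: Conclusion.}

Suppose $\g$ has a non-zero identity. Since $c_{n+1}\leq b_n(\g)$, Proposition \ref{entire} shows that $C$ is entire. Its coefficients are non-negative, so (\ref{main}) gives $C'(t)\geq e^{C(t)/m}$ for all real $t\geq0$. Equivalently,
$$\frac{d}{dt}\,e^{-C(t)/m}\leq-\frac1m.$$
As $C(0)=0$, integration over $[0,m]$ yields $e^{-C(m)/m}\leq0$, which is impossible.\fin

\head{Example.} For the completed free Lie algebra on two generators we have $m=1$ and $C(z)=-\log(1-z)$, so that (\ref{main}) is an equality.

\begin{Lemma}\label{baire}
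If no open ideal of a pro-nilpotent Lie algebra $\g$ has a non-zero identity, then the free pairs are dense in $\g\times\g$.
\end{Lemma}

\pf Let $w$ be a non-zero Lie polynomial in two variables, and let $(x+I)\times(y+I)$ be a coset with $I$ an open ideal. Suppose $w$ vanished on this coset. Then $w(x+sa,y+sb)=0$ for all $a,b\in I$ and $s\in\Q$. The coefficient of the highest power of $s$ shows that the top homogeneous component of $w$ would be an identity of $I$. Thus $w$ is non-zero at some point of the coset, and by continuity it is nowhere zero on some smaller coset of the same kind.

There are only countably many $w$. Starting from any coset, we obtain a decreasing sequence of cosets such that each $w$ is nowhere zero on one of them. Their intersection is non-empty, and it consists of free pairs.\fin

\pf[proof of Theorem 2] By Lemma \ref{divide}(iii), $H^k$ vanishes for every closed sub Lie algebra of $\h$. If $\h$ is infinite dimensional then so are its open ideals, and Theorem 2$'$ and Lemma \ref{baire} apply. If $k\leq\dim\h<\infty$, then $\h$ is nilpotent and has a sub Lie algebra of dimension exactly $k$. That sub Lie algebra is unimodular and so has $H^k\neq0$, a contradiction.\fin

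\head{Corollary.} {\sl Let $\g$ be as in Theorem 2, and let $\exp\g$ be the group defined by the Campbell--Hausdorff formula. A subgroup $\Gamma\subset\exp\g$ that satisfies a non-trivial law is nilpotent, of class less than $k$.}

\pf Let $\h$ be the closed sub Lie algebra generated by $\log\Gamma$. In each finite dimensional quotient the image of $\Gamma$ is Zariski dense in that of $\exp\h$, and so the law $\omega$ holds in $\exp\h$. Write
$$\log\omega(e^{sx_1},\dots,e^{sx_r})=\sum_js^j\omega_j(x_1,\dots,x_r).$$
By Magnus' embedding of the free group, some Lie polynomial $\omega_j$ is non-zero. In each finite dimensional quotient of $\h$ the sum is a polynomial in $s$ that vanishes on $\Q$. Hence every $\omega_j$ is an identity of $\h$, and $\dim\h<k$ by Theorem 2.\fin

\section{LS category and Theorem 1}

We use three facts about the category of a minimal Sullivan algebra $\land V$ (\cite[\S 29]{RHTI}, \cite[Chapter 9]{RHTII}).
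\begin{enumerate}
\item[(C1)] If $\land V$ is the minimal model of a connected space $X$, then $\cat\land V\leq\cat X$.
\item[(C2)] (Mapping theorem.) If $\land V\to\land W$ is a surjection of minimal Sullivan algebras, then $\cat\land W\leq\cat\land V$.
\item[(C3)] If $\cat\land V\leq m$, then every cocycle in $\land^{>m}V$ is a coboundary.
\end{enumerate}
In view of (C1), Theorem 1 is contained in

\head{Theorem 1$'$.} {\sl Let $\land V$ be a minimal Sullivan algebra with $\cat\land V=m<\infty$ and $\dim V^{\geq2}<\infty$, and put $\g=(L_V)_0$. Then either $\dim\g<\infty$, or the free pairs are dense in $\g\times\g$.}

\pf Since $V^{\geq2}$ is finite dimensional, there is a finite dimensional $S\subset V^1$ such that
$$dS\subset\land^2S\qquad\mbox{and}\qquad dV^{\geq2}\subset\land(S\oplus V^{\geq2}).$$
Division by the ideal generated by $S\oplus V^{\geq2}$ is a surjection of minimal Sullivan algebras
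$$\land V\longrightarrow\land(V^1/S)=C^*(I),$$
where $I\subset\g$ is the annihilator of $S$. In $C^*(I)$ degree and word length coincide, so (C2) and (C3) give $H^{m+1}(I)=0$.

Suppose $\dim\g=\infty$, and let $J$ be any open ideal. Then $I\cap J$ is infinite dimensional, and $H^{m+1}(I\cap J)=0$ by Lemma \ref{divide}(iii). By Theorem 2$'$, $I\cap J$ has no non-zero identity, and hence neither has $J$. Now apply Lemma \ref{baire}.\fin

\head{Remark.} When $X_\Q$ is aspherical we may take $S=0$. Theorem 2 then applies to every closed sub Lie algebra of $L_X$, with $k=\cat X+1$.

\section{Low dimensional complexes and Theorem 3}

\pf[proof of Theorem 3] Let $\land V$ be the minimal Sullivan model of $X$, so that $\cat\land V\leq4$. Put $\land Z=\land V/(V^1)$. This is a minimal Sullivan algebra with $Z=V^{\geq2}$, and $L_Z=(L_X)_{\geq1}$. We first show that
\begin{equation}\label{fibre}
H^k(\land Z)=0,\qquad k\geq4.
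\end{equation}
This follows from Lemma \ref{divide}(ii), except when $X$ is a $4$-manifold and $k=4$. In that case choose a non-zero cocycle $v\in V^1$. By Poincar\'e duality $H^4(\land V)=[v]\cdot H^3(\land V)$, and this maps to zero in $H^4(\land V/(v))$. Lemma \ref{divide}(i) gives $H^4(\land V/(v))=0$, and Lemma \ref{divide}(ii), applied to $\land V/(v)$, gives (\ref{fibre}).

By minimality $H^2(\land Z)=Z^2$ and $H^3(\land Z)=Z^3\cap\ker d$. Let
$$B=\Q\oplus H^2(\land Z)\oplus H^3(\land Z),$$
with zero differential and with zero products in positive degrees. Map $Z^2$ identically to $B^2$, project $Z^3$ onto $B^3$, and send $Z^{\geq4}$ to zero. This defines a morphism $\land Z\to B$ of differential graded algebras, which by (\ref{fibre}) is a quasi-isomorphism.

If $\dim B^{\geq1}\leq1$, then $\land Z$ is $\Q$ or the minimal model of a sphere. Thus $Z$ is finite dimensional, and Theorem 1$'$ gives the result.

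Otherwise, two independent homogeneous elements of $B^{\geq1}$ exhibit some $H(S^p\vee S^q)$ as a retract of $B$, with $p,q\in\{2,3\}$. Let $\land Z'$ be the minimal model of the formal space $S^p\vee S^q$. The inclusion and the retraction lift to morphisms $\land Z'\to\land Z\to\land Z'$ whose composite is a quasi-isomorphism, and hence an isomorphism. Therefore $L_Z$ contains $L_{S^p\vee S^q}$, which is a free graded Lie algebra on two generators.\fin

\section{The lower central series and Theorem 4}

Let $T=\Q\langle\!\langle x,y\rangle\!\rangle$ be the algebra of non-commutative power series, with the product topology and with augmentation ideal $T_+$. Let $\mathbb L\subset T$ be the free Lie algebra on $x,y$, and let $\widehat{\mathbb L}$ be its closure. The \emph{weight} of a word is the number of its letters equal to $y$. We shall construct relations whose leading terms are quite different for length and for weight. Length will control the growth, and weight the cohomology.

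\pf[proof of Theorem 4] Put $y_i=(\ad x)^iy$, and for $p\geq1$ put
$$u_p=[y_{p+1},[y_p,y_0]].$$
This has weight $3$ and length $2p+4$. Let $w_1,w_2,\dots$ be a basis of the part of $\mathbb L$ of weight at least $4$, homogeneous for both length and weight. Choose integers $p_1<p_2<\dots$ with $p_j$ at least the length of $w_j$, and put
$$r_j=u_{p_j}+w_j.$$
Each word occurs in only finitely many $r_j$. Let $\g$ be the quotient of $\widehat{\mathbb L}$ by the closed ideal generated by the $r_j$.

\step{Step One: The lower central series.}

The relations lie in weight at least $3$. Hence $\dim H^1(\g)=2$, and the $y_i$ remain linearly independent in $\g$, so that $\dim\g=\infty$.

If $w_j$ has length $n$, then in $\g$ we have $w_j=-u_{p_j}\in\g^{n+1}$. Thus $\oplus_n\,\g^n/\g^{n+1}$ is a quotient of $\mathbb L$ in which all elements of weight at least $4$ vanish. In particular it is solvable. A Lie element of weight $k\geq1$ and length $n$ is a combination of monomials $y_{i_1}\cdots y_{i_k}$ of length $n$, and there are $\binom{n-1}{k-1}$ of these. For $n\geq2$ it follows that
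$$\dim\g^n/\g^{n+1}\leq1+(n-1)+\binom{n-1}2\leq n^2.$$

\step{Step Two: A topological basis of $T$.}

Order the words first by weight, then by length, and then lexicographically with $x$ before $y$. This is a well-ordering, compatible with multiplication. The earliest word in $y_i$ is $x^iy$. It follows that the earliest word in $r_j$ is
$$m_j=x^{p_j+1}\,y\,x^{p_j}\,y\,y,$$
and that it has coefficient $1$.

Two distinct occurrences of words $m_i$, $m_j$ in a word never share a letter. Indeed, suppose they do. If they end at the same place, reading backwards gives $p_i=p_j$, and the occurrences coincide. If $m_j$ ends later then, since it begins with $x$, it contains the final $yy$ of $m_i$. But $yy$ occurs in $m_j$ only at the end.

Call a word \emph{normal} if it contains no $m_j$. Every word is uniquely of the form $n_0m_{j_1}n_1\cdots m_{j_s}n_s$ with the $n_i$ normal, and we put
$$\Phi(n_0m_{j_1}n_1\cdots m_{j_s}n_s)=n_0r_{j_1}n_1\cdots r_{j_s}n_s.$$
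Since each word occurs in only finitely many $r_j$, each word occurs in only finitely many of these elements. Thus $\Phi$ extends to a continuous endomorphism of the vector space $T$. It sends each word to itself plus later words. Its transpose is therefore unitriangular in a well-ordered basis, and so is bijective. Hence $\Phi$ is a homeomorphism. Moreover, for all words $a$ and $b$,
\begin{equation}\label{Phi}
\Phi(a\,m_j\,b)=\Phi(a)\,r_j\,\Phi(b).
\end{equation}

\step{Step Three: $H^{\geq3}(\g)=0$.}

Let $\rr\subset T$ be the closed two-sided ideal generated by the $r_j$, and put $A=T/\rr$. By (\ref{Phi}), $\rr$ is the image under $\Phi$ of the closed span of the words that are not normal. Thus the normal words form a topological basis of $A$. Similarly, the closed subspace $T_+\rr=x\rr\oplus y\rr$ is the image of the closed span of the words $a\,m_j\,b$ with $a$ non-empty. The remaining non-normal words are the $m_jn$ with $n$ normal, and so the elements $r_jn$ form a topological basis of $\rr/T_+\rr$. In other words, $\rr/T_+\rr\cong\prod_jA$ as right $A$-modules.

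Since $T_+=xT\oplus yT$, we also have $T_+/T_+\rr\cong A\oplus A$. This yields an exact sequence of right $A$-modules,
$$0\to\prod_jA\longrightarrow A\oplus A\longrightarrow A\longrightarrow\Q\to0.$$
Now $A$ is the completed enveloping algebra of $\g$, and its continuous dual is $\OO=\varinjlim_n\OO_{\g/\g^n}$. Dualizing gives an exact sequence of locally nilpotent $\g$-modules,
$$0\to\Q\longrightarrow\OO\longrightarrow\OO\oplus\OO\longrightarrow\bigoplus_j\OO\to0.$$
By property (a) of \S 2, $C^*(\g;\OO)=\varinjlim_nC^*(\g/\g^n;\OO_{\g/\g^n})$ has no cohomology in positive degrees. The sequence is thus an acyclic resolution of $\Q$ of length two, and $H^{\geq3}(\g)=0$.\fin

\head{Remark.} By Theorem 2 this Lie algebra contains free Lie algebras on two generators, although its associated graded Lie algebra is solvable. The resolution also shows that $H^2(\g)$ has countably infinite dimension. Thus $C^*(\g)$ is a minimal Sullivan algebra that is not the model of a space.

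\end{document}
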